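# Cluster-cyclic quivers with three vertices: a proof from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beineke, Brüstle and Hille proved that an oriented triangle with arrow multiplicities $x,y,z$ stays cyclic under all mutations if and only if $x,y,z\ge2$ and $C=x^2+y^2+z^2-xyz\le4$. We derive both directions in a few lines, with no case distinction, from the identity
$$(z-2)(xy-z-2)=(x-y)^2+4-C.$$
We then deduce all the other conditions in their two main theorems. One further paragraph gives the criterion for real weights.

## 1. The theorem

Let $Q(x,y,z)$ be the quiver with $x$ arrows $1\to2$, $y$ arrows $2\to3$ and $z$ arrows $3\to1$. The triple $(x,y,z)$ is *cluster-cyclic* if every quiver mutation-equivalent to $Q(x,y,z)$ has an oriented cycle. Otherwise it is *cluster-acyclic*.

A *mutation* of a triple replaces one entry by the corresponding number
$$x'=yz-x,\qquad y'=zx-y,\qquad z'=xy-z.$$
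The *orbit* of a triple consists of everything obtained from it by mutations and permutations. Negative entries are allowed.

The quiver $Q(x,y,z)$ has an oriented cycle exactly when $x,y,z>0$. In that case, quiver mutation at vertex $2$ gives an oriented triangle with weights $x,y,z'$ if $z'>0$, and an acyclic quiver otherwise. The other vertices behave in the same way. Hence **a triple is cluster-cyclic if and only if all entries in its orbit are positive.**

Call a triple *sorted* if $x\ge y\ge z$, and *reduced* if $x'\ge x\ge y\ge z$. Put $C=x^2+y^2+z^2-xyz$ and, for $x,y\ge2$,
$$m^\pm=\tfrac12\Bigl(xy\pm\sqrt{(x^2-4)(y^2-4)}\Bigr).$$

**Theorem 1** ([BBH, Theorems 1.1 and 1.2]). *For integers $x,y,z\ge0$, the following are equivalent.*

- **(1)** *The triple is cluster-cyclic.*
- **(2)** *$x,y,z\ge2$ and $C\le4$.*
- **(3)** *$C<0$, or the orbit contains $(3,3,3)$ (and $C=0$), or it contains $(u,u,2)$ for some $u\ge2$ (and $C=4$).*
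- **(4)** *$x,y,z\ge2$ and $m^-\le z\le m^+$.*
- **(5)** *$x,y,z\ge2$ and the orbit contains exactly one reduced triple.*

*The following are also equivalent to one another.*

- **(1′)** *The triple is cluster-acyclic.*
- **(2′)** *$C>4$ or $\min\{x,y,z\}<2$.*
- **(3′)** *$C>4$, or the triple is, up to order, one of*
$$(0,0,0),\ (1,0,0),\ (1,1,0),\ (1,1,1),\ (2,0,0),\ (2,1,1),$$
*for which $C=0,1,2,2,4,4$ respectively.*
- **(4′)** *$\min\{x,y,z\}<2$, or $x,y\ge2$ and exactly one of $z>m^+$ and $z<m^-$ holds.*

### Previous proofs

The proof in [BBH] divides triples into three types. It then studies the conic slices and connected components of the real surfaces $C=\text{const}$, and constructs a fundamental domain. Assem, Blais, Brüstle and Samson [ABBS] classified the cluster-cyclic classes by their reduced triples. Seven [S1, S2] extended these results to skew-symmetrizable integer matrices.

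Felikson and Tumarkin [FT] proved (1)⇔(2) for real weights, using hyperbolic geometry, Chebyshev polynomials and results of [BBH]. Akagi [A, §§5–8] gave an algebraic proof of the real case, using Chebyshev polynomials and the three types of [BBH].

The shortest earlier route to (1)⇔(2) that I know combines two sources. Sufficiency follows from [A, Lemma 5.1]. Necessity follows from Markov–Hurwitz descent, as given by Ghosh and Sarnak [GS, §2] or Goldman [G, §5.3]. Each half solves a quadratic and makes its own estimate of the resulting square root. The descent also treats weights $\le2$ separately.

### What is new

The theorems are known, and the contribution is the proof.

1. **Both directions come from one identity**, a shifted form of Vieta's formula. The proof of (1)⇔(2) in §2 solves no equation and has no cases. The bound $x,y,z\ge 2$ and the bound $C\le4$ are obtained in the same step.
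2. **Real weights need no further algebra.** We minimize the *product* $xyz$ on the closure of the orbit (§4). This replaces the Chebyshev polynomials, the hyperbolic geometry and the division into types.

Passing to a minimal triple is the idea of Markov and Hurwitz. Lemma 2(b) is their descent inequality, which appears in an equivalent form in [GS, §2]. Lemma 2(a) is Akagi's lemma with the hypothesis $x,y\ge2$ weakened to $xy\ge4$, and §4 depends on this weakening. Orbit closures already appear in [BBH, §5]. The uniqueness argument for (5) is the standard one (compare [ABBS, S2]). No cited result is used in the proofs of Theorems 1 and 3.

## 2. The criterion

The polynomial $C$ is symmetric and equals $x^2+y^2-zz'$, so it is constant on orbits. Since $z+z'=xy$, we get
$$(z-2)(z'-2)=(x-y)^2+4-C. \tag{$*$}$$

**Lemma 2.** *Let $x,y,z$ be real.*

**(a)** *If $C\le4\le xy$, then $z\ge2$ and $z'\ge2$.*

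**(b)** *If $x'\ge x\ge y\ge z>0$, then $z\ge2$ and*
$$4-C\ \ge\ (z-2)(y^2-z-2)\ \ge\ 0.$$

*Proof.* (a) The numbers $z-2$ and $z'-2$ have sum $xy-4\ge0$, and their product is nonnegative by $(*)$.

(b) The inequalities $x\ge y$ and $x'\ge y$ say that $0\le x-y\le y(z-2)$. Hence $z\ge2$ and $(x-y)^2\le(z-2)(xy-y^2)$. By $(*)$,
$$4-C=(z-2)(xy-z-2)-(x-y)^2\ge(z-2)(y^2-z-2).$$
This is nonnegative because $y^2\ge2z\ge z+2$. ∎

**Proof of (2)⇒(1).** By (a) and symmetry, every mutation preserves condition (2). So (2) holds on the whole orbit, and all entries are positive. ∎

**Proof of (1)⇒(2).** The orbit consists of triples of positive integers. Choose a sorted one with least product. It is reduced, so it satisfies (2) by (b). As just shown, (2) then holds on the whole orbit. ∎

## 3. The other conditions

**(2)⇔(4).** For $x,y\ge2$ we have $m^++m^-=xy$ and $m^+m^-=x^2+y^2-4$. Therefore $C-4=(z-m^-)(z-m^+)$.

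**(1′)⇔(2′)⇔(4′).** These are the negations of (1), (2) and (4).

**(2′)⇔(3′).** We must list the sorted triples with $z\in\{0,1\}$ and $C\le4$. For $z=0$ the condition is $x^2+y^2\le4$, so $(x,y)$ is $(0,0)$, $(1,0)$, $(1,1)$ or $(2,0)$. For $z=1$ it is $(x-y)^2+xy\le3$, so $(x,y)$ is $(1,1)$ or $(2,1)$.

**(3)⇒(2).** The triples $(3,3,3)$ and $(u,u,2)$ satisfy (2), hence so do their orbits. If $C<0$, then $C=(x-y)^2+z^2+(2-z)xy$ forces $z>2$. By symmetry, $x,y>2$ as well.

**(2)⇒(3).** Suppose $C\ge0$. By §2 we may assume that the triple is reduced. If $z=2$, then $2x\le yz$ gives $x=y$. If $z\ge3$, then Lemma 2(b) gives
$$4\ge(z-2)(y^2-z-2)\ge y^2-y-2,$$
so $y=z=3$. Then $3\le x\le 9/2$, and $C(4,3,3)=-2$ leaves only $x=3$.

**(2)⇒(5).** By §2, the orbit contains a reduced triple and all its entries are at least $2$. If a mutation lowers the entry $a$ of a triple $(a,b,c)$ in the orbit, then $2a>bc\ge2\max\{b,c\}$, so $a$ is strictly the largest entry. Thus each triple has at most one lowering mutation, and a reduced triple has none.

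Starting from a triple $v$, apply lowering mutations until none is left, and sort the result. Call it $\rho(v)$. If two distinct triples differ by a mutation, that mutation is the unique lowering mutation of one of them, so they have the same $\rho$. Permutations do not change $\rho$ either. Hence $\rho$ is constant on the orbit. Since $\rho$ fixes every reduced triple, there is only one.

**(5)⇒(1).** Suppose that $x,y,z\ge2$ and the triple is cluster-acyclic. Condition (5) allows reduced triples with negative entries, and we show that the orbit contains infinitely many of these.

Mutate until an entry first drops below $2$. Up to order, this gives $(p,q,r)$ with $q\ge p\ge2>r$. If $r=1$, mutate $q$ to $p-q\le0$. In either case the orbit contains a triple $(p,t_0,t_1)$ with $t_0>0\ge t_1$.

Put $t_{n+1}=pt_n-t_{n-1}$, so that every $(p,t_n,t_{n+1})$ lies in the orbit. If $t_n\le0$ and $t_n<t_{n-1}$, then
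$$t_{n+1}\le2t_n-t_{n-1}<t_n.$$
By induction the integers $t_n$ decrease strictly to $-\infty$. For all large $n$ we have $t_nt_{n+1}\ge2p$, so $(p,t_n,t_{n+1})$ is reduced.

This completes the proof of Theorem 1. ∎

## 4. Real weights

Quivers with real weights mutate by the same rule. Again, a triple is cluster-cyclic exactly when all entries in its orbit are positive.

**Theorem 3** ([FT]; see also [A]). *A triple of nonnegative real numbers is cluster-cyclic if and only if $x,y,z\ge2$ and $C\le4$.*

*Proof.* Sufficiency follows from Lemma 2(a), as before.

Conversely, let $O$ be an orbit with positive entries. For a sorted triple in $O$, the inequality $x'>0$ gives $z>x/y\ge1$. So the closure $\overline O$ lies in $[1,\infty)^3$, where the product $xyz$ has compact sublevel sets. The product therefore attains a minimum on $\overline O$. By continuity, $\overline O$ is stable under mutations and permutations, and $C$ is constant on it. A sorted minimizer is thus reduced, and Lemma 2(b) shows that $C\le4$ and that the minimum is at least $8$. Every sorted triple in $O$ now satisfies
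$$C\le4\le(xyz)^{2/3}\le xy,$$
so its smallest entry $z$ is at least $2$ by Lemma 2(a). ∎

**Remark.** The skew-symmetrizable criterion of [S1, A] follows by the usual reduction. Let $B$ be a real $3\times3$ matrix, and let $D$ be a positive diagonal matrix with $DB$ skew-symmetric. Then $D^{1/2}BD^{-1/2}$ is skew-symmetric, with entries $\operatorname{sgn}(b_{ij})\sqrt{|b_{ij}b_{ji}|}$. Conjugation by a positive diagonal matrix commutes with mutation [FZ, §8] and preserves $b_{12}b_{23}b_{31}$. So if the diagram of $B$ is an oriented triangle, Theorem 3 shows that $B$ is cluster-cyclic if and only if
$$|b_{ij}b_{ji}|\ge4\ \text{ for all } i<j,\qquad \sum_{i<j}|b_{ij}b_{ji}|-|b_{12}b_{23}b_{31}|\le4.$$
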